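\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\step}[1]{\par\medskip\centerline{\it #1}\nopagebreak\smallskip\noindent\ignorespaces}

\title{A Short Proof of the Pinching Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}\quad{\it Bourin showed that if the essential numerical range of an operator contains the unit disc, then every sequence of operators $\{A_n\}$ with $\sup\|A_n\|<1$ occurs as its block diagonal. We give a short, elementary proof, for complex and for real spaces. An explicit formula produces the compressions, and a simple recursion makes them fill the space.}

\section*{Introduction}

Throughout, $\cH$ is a separable infinite dimensional Hilbert space, complex unless we say otherwise. Operators are bounded and subspaces are closed. One symbol serves for a subspace $E$ and for the orthogonal projection onto it, and $A_E$ is the compression of $A$ to $E$. Let $A_1,A_2,\dots$ act on nonzero separable Hilbert spaces, of finite or infinite dimension. We call $\bigoplus A_n$ a \emph{pinching} of $A$ if there is an orthogonal decomposition $\cH=\bigoplus E_n$ with each $A_{E_n}$ unitarily equivalent to $A_n$. Our subject is the following theorem of Bourin \cite{B}.

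\begin{quote}\it
If the essential numerical range of $A$ contains the open unit disc $\cD$ and $\sup_n\|A_n\|<1$, then $\bigoplus A_n$ is a pinching of $A$.
\end{quote}

A proof has to realize a strict contraction (an operator of norm $<1$) as a compression of $A$, and it has to make the subspaces $E_n$ span $\cH$. In \cite{B} (see also \cite[Section 5.6.2]{B2}) the first task takes a normal dilation, the Berg--Weyl--von Neumann theorem and an averaging by Hadamard matrices. The second takes another averaging, which captures part of one given vector while keeping $\cD$ in the essential numerical range of the complement. M\"uller and Tomilov \cite{MT2} later weakened the norm condition; their induction also approaches one target vector at a time.

Here the first task is done by a formula, a truncated Poisson kernel evaluated at roots of unity. For the second, each new block takes the same fraction of \emph{everything} left over so far, so that there are no target vectors to keep track of. The only tools are the convexity of the numerical range, the Neumann series and square roots of positive operators; the real case also uses the fact that two complex conics meet. Section 1 constructs the compressions. Section 2 proves the theorem and then recovers the extension of \cite{MT2}.

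\section{Compressions and the essential numerical range}

Inner products are conjugate linear in the first variable. The numerical range $W(A)=\{\langle e,Ae\rangle:\|e\|=1\}$ is convex by the Toeplitz--Hausdorff theorem. The essential numerical range $W_e(A)$ consists of the limits of $\langle e_k,Ae_k\rangle$ along orthonormal sequences $\{e_k\}$. The first fact we need is standard.

\begin{proposition}\label{codim}
If $W_e(A)\supset\cD$ and the subspace $G$ has finite codimension, then $W(A_G)\supset\cD$.
\end{proposition}

\begin{proof}
Every orthonormal sequence satisfies $\|e_k-Ge_k\|\to0$, so the closure of $W(A_G)$ contains $\cD$. A convex subset of the plane contains the interior of its closure.
\end{proof}

Let $\Lambda\subset\cD$ be the countable set of numbers $r\omega$, where $0<r<1$ is rational and $\omega$ is a root of unity. The next proof is a discrete form of the classical Poisson kernel argument for von Neumann's inequality (see \cite[Chapter 2]{P}).

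\begin{proposition}\label{poisson}
Every strict contraction $X$ is a finite sum $X=\sum\lambda P_\lambda$, where $\lambda\in\Lambda$, $P_\lambda\ge0$ and $\sum P_\lambda=I$.
\end{proposition}

\begin{proof}
Write $X=rT$ with $r\in(0,1)$ rational and $\|T\|<1$. For $|\omega|=1$ put $Z=(I-\bar\omega T)^{-1}$. Since $\|Z^{-1}\|\le2$,
\[
I+\sum_{j\ge1}\bigl(\bar\omega^jT^j+\omega^jT^{*j}\bigr)=Z+Z^*-I=Z^*(I-T^*T)Z\ge\frac{1-\|T\|^2}{4}\,I .
\]
The series converges in norm, uniformly in $\omega$. Hence there is $d\ge1$ such that
\[
Q(\omega)=I+\sum_{j=1}^d\bigl(\bar\omega^jT^j+\omega^jT^{*j}\bigr)\ge0\qquad\text{whenever }|\omega|=1 .
\]
Let $N=d+2$ and let $\omega$ run over the $N$th roots of unity. As $\sum_\omega\omega^j=0$ for $0<|j|\le d+1$, we get $\sum_\omega Q(\omega)=NI$ and $\sum_\omega\omega Q(\omega)=NT$. Take $P_{r\omega}=Q(\omega)/N$.
\end{proof}

Say that $x$ and $y$ are \emph{$A$-orthogonal} if
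\[
\langle x,y\rangle=\langle x,Ay\rangle=\langle y,Ax\rangle=0 .
\]
The vectors $A$-orthogonal to a given set form a subspace, of finite codimension when the set is finite. If $V=\sum V_i$ is a finite sum of operators with mutually $A$-orthogonal ranges, then cross terms vanish:
\begin{equation}\label{cross}
V^*V=\sum V_i^*V_i,\qquad V^*AV=\sum V_i^*AV_i .
\end{equation}
Choosing $A$-orthogonal vectors one after another is the usual way to obtain diagonal compressions \cite{AS,B}, and convex combinations of diagonal operators are treated in \cite{B} and \cite[Proposition 6.2]{MT1}. Below, the weights are the operators $P_\lambda$, and the isometry $U$ is that of Naimark's dilation.

\begin{proposition}\label{chain}
Let $W_e(A)\supset\cD$. There are infinite dimensional subspaces $L_0\subset L_1\subset\cdots$, with dense union in $\cH$, that have the following property. For each $n\ge1$ and each strict contraction $X$ on a separable space $\cK$, there is an isometry $U:\cK\to\cH$ with $U^*AU=X$ whose range lies in $L_n$ and is $A$-orthogonal to $L_{n-1}$.
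\end{proposition}

\begin{proof}
Fix an orthonormal basis $\{h_k\}_{k\ge1}$ of $\cH$, and list the triples $(n,\lambda,k)$, with $n\ge0$, $\lambda\in\Lambda$, $k\ge1$, in a single sequence. Going through the list, use Proposition \ref{codim} to choose a unit vector $e=e_{n,\lambda,k}$ with $\langle e,Ae\rangle=\lambda$ that is $A$-orthogonal to $h_1,\dots,h_n$ and to the vectors chosen before it.

Let $L_n$ be the space of vectors $A$-orthogonal to all $e_{m,\lambda,k}$ with $m>n$. These spaces increase, and $L_n$ contains $h_1,\dots,h_n$ and all the $e_{n,\lambda,k}$. So they are infinite dimensional and their union is dense.

Given $n$ and $X$, let $S_\lambda$ be the isometry that sends the $k$th vector of an orthonormal basis of $\cK$ to $e_{n,\lambda,k}$. Then $S_\lambda^*AS_\lambda=\lambda I$. The ranges of the $S_\lambda$ lie in $L_n$, and they are $A$-orthogonal to each other and to $L_{n-1}$. With $P_\lambda$ from Proposition \ref{poisson}, put
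\[
U=\sum S_\lambda P_\lambda^{1/2}.
\]
By \eqref{cross}, $U^*U=\sum P_\lambda=I$ and $U^*AU=\sum\lambda P_\lambda=X$.
\end{proof}

\section{The pinching theorem}

For an operator $A$ on a real Hilbert space, $W_e(A)$ means the essential numerical range of its complexification.

\begin{theorem}[Bourin]\label{main}
If $W_e(A)\supset\cD$ and $\sup_n\|A_n\|<1$, then $\bigoplus_{n\ge1}A_n$ is a pinching of $A$. When $A$ and all the $A_n$ act on real spaces, the decomposition and the unitary equivalences can be chosen real.
\end{theorem}

\begin{proof}
We may assume that each $A_n$ acts on an infinite dimensional space $\cK_n$. Indeed, split the indices into infinitely many infinite sets and take the direct sum of the $A_n$ over each set. A pinching with these sums as blocks refines to the required one. Fix $t\in(0,1)$ so small that
\begin{equation}\label{t}
\|A_n\|+t\|A\|<1-t\qquad\text{for all }n .
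\end{equation}

\step{1. The complex case}
Take the spaces $L_n$ of Proposition \ref{chain}. We construct mutually orthogonal subspaces $E_n\subset L_n$, $n\ge1$, and write
\[
F_n=E_1\oplus\dots\oplus E_n,\qquad R_n=L_n\ominus F_n .
\]
The leftover space $R_n$ will always be infinite dimensional. We start from $F_0=0$ and $R_0=L_0$.

At step $n$, let $J:\cK_n\to\cH$ be an isometry whose range is the whole of $R_{n-1}$. By \eqref{t} and Proposition \ref{chain}, there is an isometry $U$, with range in $L_n$ and $A$-orthogonal to $L_{n-1}$, such that
\[
U^*AU=\frac{A_n-tJ^*AJ}{1-t}.
\]
Let $E_n$ be the range of
\[
V=\sqrt t\,J+\sqrt{1-t}\,U .
\]
By \eqref{cross}, $V^*V=I$ and $V^*AV=A_n$, so $A_{E_n}$ is unitarily equivalent to $A_n$. Also $E_n\subset L_n\ominus F_{n-1}$, since this space contains the ranges of $J$ and $U$.

For $x\in L_{n-1}$ we have $U^*x=0$ and $JJ^*x=F_{n-1}^\perp x$. Hence $\|E_nx\|^2=\|V^*x\|^2=t\|F_{n-1}^\perp x\|^2$, that is,
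\begin{equation}\label{decay}
\|F_n^\perp x\|^2=(1-t)\,\|F_{n-1}^\perp x\|^2\qquad\text{for all }x\in L_{n-1}.
\end{equation}
In particular $F_n^\perp$ maps $R_{n-1}$ injectively into $R_n$. So $R_n$ is infinite dimensional and the construction continues.

If $x\in L_m$, then \eqref{decay} applies for every $n>m$, and so $F_n^\perp x\to0$. Such vectors are dense, hence $\bigoplus E_n=\cH$.

\step{2. The real case}
The argument just given works over $\mathbb R$ once we have a real version of Proposition \ref{chain}. Let $\cH$ be the complexification of the real space $\cH_{\mathbb R}$. Its conjugation $x\mapsto\bar x$ commutes with $A$ and preserves $A$-orthogonality.

Let $\lambda\in\cD$ and let $G$ have finite codimension. By Proposition \ref{codim}, $G$ contains three mutually $A$-orthogonal unit vectors $f_i$ with $\langle f_i,Af_i\rangle=\lambda$. For $e=\sum z_if_i$, both $\langle\bar e,e\rangle$ and $\langle\bar e,Ae\rangle$ are homogeneous quadratic polynomials in $z\in\mathbb C^3$. They have a common zero with $\|z\|=1$, since two conics in the complex projective plane meet. This gives a unit vector $e\in G$ with $\langle e,Ae\rangle=\lambda$ that is $A$-orthogonal to $\bar e$.

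In the proof of Proposition \ref{chain} we can therefore take the $h_k$ real, and make each $e_{n,\lambda,k}$ also $A$-orthogonal to its own conjugate and to the conjugates of its predecessors. Then all these vectors and their conjugates are mutually $A$-orthogonal, so $L_n$ contains the $\bar e_{n,\lambda,k}$ as well. The real spaces $L_n'=L_n\cap\cH_{\mathbb R}$ contain $h_1,\dots,h_n$ and the vectors $e_{n,\lambda,k}+\bar e_{n,\lambda,k}$, so they are infinite dimensional with dense union in $\cH_{\mathbb R}$.

Given $n$ and a real strict contraction $X$, construct $U$ for its complexification and put $\bar Ux=\overline{U\bar x}$. Then $\bar U$ is an isometry with $\bar U^*A\bar U=X$. The ranges of $U$ and $\bar U$ lie in $L_n$, and they are $A$-orthogonal to each other and to $L_{n-1}'$. By \eqref{cross}, the real operator $(U+\bar U)/\sqrt2$ is an isometry with the properties required for the chain $\{L_n'\}$.
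\end{proof}

The idea of offsetting an uncontrolled compression, taken with small weight, by a freely chosen strict contraction comes from \cite{B}. Mixing with a variable weight and multiplying the resulting distance estimates comes from \cite{MT2}. The difference here is that the chain $\{L_n\}$, fixed in advance, lets us mix in the whole leftover space and obtain the identity \eqref{decay}. Letting $t$ depend on $n$ gives \cite[Theorem 1.3]{MT2}, in the form stated in \cite[Theorem 1.1(ii)]{MT3}.

\begin{theorem}[M\"uller--Tomilov]
If $W_e(A)\supset\cD$ and the $A_n$ are strict contractions with $\sum(1-\|A_n\|)=\infty$, then $\bigoplus_{n\ge1}A_n$ is a pinching of $A$.
\end{theorem}

\begin{proof}
Do not group the $A_n$, and at step $n$ use $t_n=(1-\|A_n\|)/(2+\|A\|)$ in place of $t$. Then $\|A_n\|+t_n\|A\|<1-t_n$, and $\prod_{n>m}(1-t_n)=0$ for every $m$. If all the $\cK_n$ are infinite dimensional, nothing else changes.

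Otherwise we select target vectors as in \cite{MT2}. Split the indices into sets $I_1,I_2,\dots$ with $\sum_{n\in I_k}t_n=\infty$ for each $k$. For $n\in I_k$, let $J$ be an isometry of $\cK_n$ into $R_{n-1}$ whose range contains $R_{n-1}h_k$. Now \eqref{decay} holds with $\ge$ in place of $=$, which still shows that $R_n$ is infinite dimensional. It holds with equality for $x=h_k$ when $n\in I_k$ and $n>k$, since then $h_k\in L_{n-1}$ and $JJ^*h_k=F_{n-1}^\perp h_k$. As $\|F_n^\perp h_k\|$ is nonincreasing in $n$, it tends to $0$ for every $k$.
\end{proof}

\end{document}
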